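\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ques}{Question}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title[Uniformization of Gromov hyperbolic domains]{Quasiconformal uniformization of Gromov hyperbolic domains in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasihyperbolic metric, Gromov hyperbolic domain, uniform domain, John domain, quasiconformal mapping, conformal dimension}

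\begin{abstract}
A plane domain is Gromov hyperbolic in its quasihyperbolic metric exactly when it is conformally equivalent to a uniform domain. We show that the quasiconformal analogue fails in every dimension $n\ge3$. Some inner uniform domains have no uniform quasiconformal image, and some Gromov hyperbolic domains do not even have a John image. We then show that additional dimensions restore the theorem: a domain in $\R^n$ is Gromov hyperbolic if and only if its natural thickening in $\R^{2n+1}$ is quasiconformally equivalent to a uniform domain. In general at least $2n-3$ dimensions are needed.
\end{abstract}

\maketitle

\section{Introduction}

The Riemann mapping theorem gives every simply connected proper subdomain of the plane a conformal model with the best possible Euclidean geometry, the unit disk. For arbitrary connectivity and dimension, the natural models are the \emph{uniform domains} of Martio and Sarvas \cite{MS}. In such a domain any two points can be joined by a curve which keeps away from the boundary and whose length is comparable to their distance. Using the inner distance here gives the \emph{inner uniform domains}, and dropping the bound on the length gives the \emph{John domains}.

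Which domains have such a model? Bonk, Heinonen and Koskela \cite{BHK} found a necessary condition. Inner uniform domains are Gromov hyperbolic in the quasihyperbolic metric, and quasiconformal maps preserve this property. In two dimensions the condition is also sufficient.

\begin{Thm}[{\cite[Theorem 1.12]{BHK}, \cite{KN}}]\label{A}
For a domain $D$ in the Riemann sphere with nonempty boundary, the following are equivalent:
\begin{enumerate}
\item $D$ is Gromov hyperbolic;
\item $D$ is conformally equivalent to an inner uniform domain;
\item $D$ is conformally equivalent to a uniform domain.
\end{enumerate}
\end{Thm}

Here the spherical metric is used. The equivalence of (1) and (2) is in \cite{BHK}. Statement (3), with a circle domain as the model, was conjectured there and proved by Karafyllia and Ntalampekos \cite{KN}.

In higher dimensions, many results first obtained for quasiconformal images of balls or uniform domains have been extended to all Gromov hyperbolic domains. The Gehring--Hayman and ball separation conditions are examples \cite{BHK,BB}. Another is the theorem of Zhou, Li and Rasila \cite{ZLR} that quasihyperbolic geodesics in Gromov hyperbolic John domains are cone arcs, which goes back to questions of Gehring, Hag and Martio \cite{GHM} and of Heinonen \cite{Hei}. One would like to know whether the class of domains has really grown, that is, whether Theorem~\ref{A} holds in space.

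\begin{ques}\label{q1}
Let $n\ge3$. Is every Gromov hyperbolic domain in $\R^n$ quasiconformally equivalent to a uniform domain, or at least to an inner uniform or a John domain?
\end{ques}

The classical obstructions of Gehring and V\"ais\"al\"a \cite{GV} to mapping a domain onto a ball do not decide this. A ball with an inward spire is already uniform, and a ball with an outward ridge is not Gromov hyperbolic. Our first result is that both steps in Theorem~\ref{A} fail.

\begin{thm}\label{t1}
Let $n\ge3$.
\begin{enumerate}
\item There is a bounded inner uniform domain in $\R^n$ which is not quasiconformally equivalent to any uniform domain. For $n\ge4$ it can be chosen homeomorphic to a ball.
\item There is a bounded Gromov hyperbolic domain in $\R^n$ which is not quasiconformally equivalent to any John domain.
\end{enumerate}
\end{thm}

The obstruction is a linking of two parts of the domain which no quasiconformal embedding can undo. This suggests giving the domain more room. For a domain $D\subsetneq\R^n$ and $N\ge n$, define the \emph{thickening}
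$$D^{[N]}=\{(x,y)\in D\times\R^{N-n}:\ |y|<\dist(x,\partial D)\}\subset\R^N .$$

\begin{ques}\label{q2}
Is there an $N$, depending only on $n$, such that $D^{[N]}$ is quasiconformally equivalent to a uniform domain for every Gromov hyperbolic $D\subsetneq\R^n$?
\end{ques}

The answer is yes, and it gives a form of Theorem~\ref{A} in all dimensions.

\begin{thm}\label{t2}
Let $n\ge2$ and $N\ge2n+1$. A domain $D\subsetneq\R^n$ is Gromov hyperbolic if and only if $D^{[N]}$ is quasiconformally equivalent to a uniform domain in $\R^N$.
\end{thm}

The doubling of the dimension cannot be avoided, even if much less is asked for.

\begin{thm}\label{t3}
For each $n\ge4$ there is a bounded inner uniform domain in $\R^n$ which has no quasi-isometric embedding, with respect to the quasihyperbolic metrics, into a uniform domain of $\R^N$ with $N\le2n-4$.
\end{thm}

Since $D$ embeds quasi-isometrically in $D^{[N]}$ (see Section~\ref{s4}), the three theorems combine as follows.

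\begin{cor}
For $n\ge3$, the least $N$ with the property in Question~\ref{q2} satisfies $\max\{n+1,2n-3\}\le N\le2n+1$.
\end{cor}

\begin{rem}
For $n\ge4$, Theorem~\ref{t1} comes from an intersection number. For $n=3$ we use two crossing planes perforated by knotted tunnels, and the fact that two disjoint knot exteriors cannot link. The use of knotted passages is inspired by the tangled continua of McMillan and Row \cite{MR}. Wild topology was used to obstruct quasisymmetric parametrizations by Semmes \cite{Se}. The passage from (1) to (2) relies on the cone arc theorem of \cite{ZLR}.
\end{rem}

\begin{rem}
The embedding theorem of Bonk and Schramm \cite{BS} places a Gromov hyperbolic domain quasi-isometrically in a real hyperbolic space, whose dimension depends on the hyperbolicity constant. To remove this dependence we prove that the Gromov compactification of $D$ has conformal Assouad dimension at most $n$ (Lemma~\ref{cdim}). The relevance of this dimension to uniformizing densities was shown by Herron \cite{Her}. We also prove a version of Assouad's embedding theorem \cite{As} in Whitney's range of dimensions (Lemma~\ref{emb}).
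\end{rem}

\begin{rem}
We do not determine the exact least value of $N$. We also leave Question~\ref{q1} open for simply connected domains in $\R^3$.
\end{rem}

Section~\ref{s2} collects the background and three auxiliary lemmas. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, which are independent of each other.

\section{Preliminaries}\label{s2}

\subsection{Metric geometry}
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the points, scales and indices under consideration, and $a\approx b$ if $a\lesssim b\lesssim a$. We put $\Sp^n=\R^n\cup\{\infty\}$; a \emph{ball of $\Sp^n$} is a ball in the spherical metric. Quasiconformal maps may reverse orientation. For quasisymmetric maps we refer to \cite{Hbook}. For Gromov hyperbolic spaces, the stability of quasigeodesics and boundary extensions of quasi-isometric embeddings, see \cite[Chapter III.H]{BH}.

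The \emph{Assouad dimension} $\dim_AX$ of a metric space is the infimum of all $p$ such that an $r$-separated subset of a ball of radius $R\ge r$ has $\lesssim(R/r)^p$ points. The space is \emph{doubling} if $\dim_AX<\infty$.

Fix $\lambda\ge1$, and let $V_r$ be a maximal $r$-separated subset of $X$. A \emph{chain} is a finite sequence in $V_r$ with consecutive distances at most $\lambda r$. Let $\Gamma_r(x,R)$ be the family of chains that start in $B(x,R)$ and end outside $B(x,2R)$. A function $g:V_r\to[0,\infty)$ is \emph{admissible} for a family $\Gamma$ if its sum over the set of vertices of each chain in $\Gamma$ is at least $1$. The modulus $\Mod_p\Gamma$ is the infimum of $\sum_vg(v)^p$ over admissible $g$. It is subadditive in $\Gamma$.

\begin{Thm}[\cite{Mu}; see also \cite{Ca}]\label{B}
Let $X$ be compact and doubling, and let $p>1$. Suppose that, for each $\lambda$, we have $\Mod_p\Gamma_r(x,R)\to0$ as $r/R\to0$, uniformly in $x\in X$ and $R\le1$. Then for each $p'>p$, the space $X$ is quasisymmetrically equivalent to a metric space of Assouad dimension less than $p'$.
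\end{Thm}

\subsection{The quasihyperbolic metric, uniform domains and John domains}
For a domain $D\subsetneq\R^n$, let $d_D(x)=\dist(x,\partial D)$ and let $\sigma_D$ be the inner length metric. The quasihyperbolic metric $k_D$ has length element $|dx|/d_D(x)$. It is proper and geodesic, and $[x,y]$ denotes a geodesic. We call $D$ \emph{Gromov hyperbolic} if $(D,k_D)$ is. By \cite{GP},
\begin{equation}\label{kj}
k_D(x,y)\ge j_D(x,y):=\log\Big(1+\frac{|x-y|}{\min\{d_D(x),d_D(y)\}}\Big)\ge\Big|\log\frac{d_D(x)}{d_D(y)}\Big|,
\end{equation}
and M\"obius maps between proper subdomains of $\R^n$ change quasihyperbolic lengths by a factor of at most $2$. If $k_D(x,y)\lesssim1$, then $d_D\approx d_D(x)$ on $[x,y]$ and
\begin{equation}\label{loc}
|x-y|\approx\ell([x,y])\approx d_D(x)\,k_D(x,y),
\end{equation}
where $\ell$ is Euclidean length.

A curve $\gamma\subset D$ from $x$ to $y$ is an \emph{$a$-cone arc} if
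$$\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\le a\,d_D(z)\quad\text{for all }z\in\gamma.$$
The domain is \emph{John} if, for some $a$, any two points are joined by an $a$-cone arc. It is \emph{inner uniform} if we can also require $\ell(\gamma)\le a\sigma_D(x,y)$, and \emph{uniform} if we can require $\ell(\gamma)\le a|x-y|$. We write $\widehat D$ for the completion of $(D,\sigma_D)$.

\begin{Thm}\label{C}
Let $D\subsetneq\R^n$ be a domain.
\begin{enumerate}
\item \textup{\cite{GO}} A quasiconformal map of $D$ onto a domain in $\R^n$ is a quasi-isometry for the quasihyperbolic metrics. The domain $D$ is uniform if and only if $k_D\lesssim1+j_D$.
\item \textup{\cite[Chapters 2 and 3]{BHK}} If $D$ is inner uniform, then it is Gromov hyperbolic, its geodesics are cone arcs with a common constant, and
$$k_D(x,y)\lesssim\log\big(1+\sigma_D(x,y)/\min\{d_D(x),d_D(y)\}\big).$$
If $D$ is also bounded, its Gromov compactification is $\widehat D$.
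\item \textup{\cite{Va}} If $D$ is uniform, its Gromov compactification is its closure in $\Sp^n$.
\item \textup{\cite{BHK,BB}} If $D$ is Gromov hyperbolic, there is a constant $C$ such that every curve $\gamma\subset D$ from $x$ to $y$ satisfies $\ell([x,y])\le C\ell(\gamma)$ and meets $B(w,Cd_D(w))$ for each $w\in[x,y]$.
\item \textup{\cite[Corollary 1.1]{ZLR}} If $D$ is Gromov hyperbolic and John, its geodesics are cone arcs with a common constant.
\end{enumerate}
\end{Thm}

\begin{lem}\label{small}
Let $f:D\to G\subset\R^n$ be a quasiconformal homeomorphism and let $K\subset D$ be compact. Suppose that the sets $L_i\subset D$ have bounded $k_D$-diameters and eventually leave each compact subset of $D$. Then for large $i$, the set $f(L_i)$ lies in a ball of $\Sp^n$ which misses $f(K)$ and whose radius tends to $0$.
\end{lem}

\begin{proof}
The sets $f(L_i)$ have bounded $k_G$-diameters and leave each compact subset of $G$. Along any subsequence on which points $y_i\in f(L_i)$ converge in $\Sp^n$, the limit lies in $\partial G\cup\{\infty\}$. By \eqref{kj}, the whole sets $f(L_i)$ converge to the same point.
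\end{proof}

\subsection{A criterion for inner uniformity}

\begin{defn}
A compact set $E\subset\R^n$ is \emph{stable} if every sequence $x_i\notin E$ with $r_i=\dist(x_i,E)\to0$ has a subsequence for which there are similarities $\psi_i$ and a closed set $E_\infty$ such that:
\begin{enumerate}
\item $\psi_i$ has ratio $\approx1/r_i$, and the points $\psi_i(x_i)$ are bounded;
\item in each fixed ball, $\psi_i(E)$ coincides with $E_\infty$ for large $i$;
\item each component of $\R^n\setminus E_\infty$ contains arbitrarily large balls.
\end{enumerate}
\end{defn}

\begin{lem}\label{crit}
Compact polyhedra are stable. If $E$ is stable, then each bounded component $U$ of $\R^n\setminus E$ is inner uniform. If moreover $\Sp^n\setminus E$ is connected, then its image $U$ under an inversion centred at an interior point of $E$ is a bounded inner uniform domain.
\end{lem}

\begin{proof}
A compact polyhedron $E$ is a union of cells of a finite hyperplane arrangement. Pass to a subsequence such that $x_i$ converges and stays in one cell, and such that for each hyperplane $H$ the ratio $\dist(x_i,H)/r_i$ is either bounded or tends to $\infty$. The hyperplanes of the first kind contain $\lim x_i$, so their intersection contains points $p_i$ with $|x_i-p_i|\lesssim r_i$. For $\psi_i(x)=(x-p_i)/r_i$, conditions (1) and (2) hold with a cone $E_\infty$, and (3) follows.

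Now let $E$ be stable. We claim that for each $t\ge1$ there are $c_t,C_t>0$ such that, whenever $d_U(x)\le c_t$,
\begin{itemize}
\item[(a)] there is $y\in U$ with $d_U(y)\ge t\,d_U(x)$ and $k_U(x,y)\le C_t$;
\item[(b)] $\sigma_U(x,y)\le t\min\{d_U(x),d_U(y)\}$ implies $k_U(x,y)\le C_t$.
\end{itemize}
The inversion is bi-Lipschitz near $\partial E$, so it is enough to prove this for the components of $\R^n\setminus E$. Suppose that (b) fails along $x_i,y_i$. For a subsequence, $\psi_i(x_i)$ and $\psi_i(y_i)$ converge to points outside $E_\infty$, which by (2) lie in one component of its complement. A fixed path between them bounds $k_U(x_i,y_i)$, a contradiction. Similarly, (a) follows by joining $\lim\psi_i(x_i)$ to the centre of a large ball.

Put $c=c_2$. By iterating (a) with $t=2$, we join any $x\in U$ to the compact set $\{d_U\ge c\}$ by a curve $\gamma_x$ with $\ell(\gamma_x[x,z])\lesssim d_U(z)$ for all $z\in\gamma_x$. Let $x,y\in U$ and $r=\sigma_U(x,y)$. If $2r\le\max\{d_U(x),d_U(y)\}$, join $x$ to $y$ by a segment. Otherwise follow $\gamma_x$ and $\gamma_y$ to the first points $x'$ and $y'$ at which $d_U\ge\min\{r,c\}$. Then $d_U(x')$, $d_U(y')$ and $\sigma_U(x',y')$ are $\lesssim r$, and $k_U(x',y')\lesssim1$ by (b) or by compactness. Hence $\gamma_x[x,x']\cup[x',y']\cup\gamma_y[y',y]$ is a cone arc with bounded constant and of length $\lesssim r$.
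\end{proof}

\subsection{Linking numbers}
Chains have coefficients in $\mathbb Z/2$. For disjoint cycles $a,b$ in $\Sp^n$ whose dimensions are positive and add up to $n-1$, the linking number $\lk(a,b)$ is the intersection number of $a$ with a chain bounded by $b$. It vanishes if one cycle lies in a ball which misses the other. Intersection numbers are local topological invariants. Thus, if a cycle $a$ and a chain $c$ lie in an open set on which $f$ is an embedding, and $a$ misses $\partial c$, then
\begin{equation}\label{lk}
\lk(fa,f\partial c)=a\cdot c .
\end{equation}

The next fact is standard; see \cite[Chapter 4]{Ro} for the knot theory used.

\begin{lem}\label{knot}
Let $M,M'\subset\Sp^3$ be disjoint sets with bicollared boundaries, each homeomorphic to the exterior of a nontrivial knot. Then $\lk(a,a')=0$ for all closed curves $a\subset M$ and $a'\subset M'$.
\end{lem}

\begin{proof}
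By \cite{Bi} we may assume that $M$ and $M'$ are polyhedral. By Alexander's theorem, the closures $V,V'$ of their complements are solid tori. The boundary $c$ of a meridian disk of $V'$ is an unknot and generates $H_1(M';\mathbb Z)$. If the assertion fails, then $c$ is homologically nontrivial in $V$, and so it meets every meridian disk of $V$. The torus $\partial V$ is then incompressible in $V\setminus c$ as well as in $M$. Hence $\mathbb Z^2$ embeds in $\pi_1(\Sp^3\setminus c)=\mathbb Z$, which is absurd.
\end{proof}

\section{The proof of Theorem \ref{t1}}\label{s3}

\begin{defn}\label{linked}
A bounded inner uniform domain $U\subset\R^n$ is \emph{linked} if there are a point $\xi\in\widehat U\setminus U$, nonempty sets $Y,A_1,A_2,\ldots\subset U$ and a number $c>0$ such that:
\begin{enumerate}
\item $\sigma_U(\xi,Y)>0$, and $\sigma_U(\xi,x)\approx2^{-j}$ for $x\in A_j$;
\item if $K\subset U$ is empty or is a closed ball on which $\sigma_U(\xi,\cdot)\le c2^{-j}$, and $f:U\setminus K\to\R^n$ is a quasiconformal embedding, then $f(A_j)$ and $f(Y)$ do not lie in disjoint closed balls of $\Sp^n$.
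\end{enumerate}
\end{defn}

\begin{lem}\label{ex}
For each $n\ge3$ there is a linked domain in $\R^n$. For $n\ge4$ there is one which is homeomorphic to a ball.
\end{lem}

\begin{lem}\label{john}
If $\R^n$ contains a linked domain, then it contains a bounded Gromov hyperbolic domain which is not quasiconformally equivalent to a John domain.
\end{lem}

These lemmas imply Theorem~\ref{t1}. Part (2) is immediate. For (1), suppose that $f$ maps a linked domain $U$ quasiconformally onto a uniform domain. By Theorem~\ref{C}(1)--(3), $f$ extends to an embedding of $\widehat U$ in $\Sp^n$. The sets $f(A_j)$ converge to $f(\xi)$, which is not in the closure of $f(Y)$. This contradicts Definition~\ref{linked}(2) with $K=\emptyset$.

\subsection{The proof of Lemma \ref{ex}}
Let $Q=[-1,1]^n$. We shall construct a stable set $E$ with interior points and connected complement, and take for $U$ the inverted image of $\Sp^n\setminus E$ from Lemma~\ref{crit}. The inversion is bi-Lipschitz on bounded subsets of $\R^n\setminus E$, and we use it to identify $U$ with $\Sp^n\setminus E$. In both cases $\xi\in\widehat U$ is the limit of $te_1$ as $t\downarrow0$.

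\medskip
\noindent\textbf{Case 1: $n\ge4$.}
Write $x=(x',x'')\in\R^2\times\R^{n-2}$, let $\|\cdot\|$ be the maximum norm, and put
$$E=\{x\in Q:\ \tfrac12\|x'\|\le\|x''\|\le2\|x'\|\}.$$
This is a polyhedron. Its complement $U$ is starlike about $\infty$, and hence homeomorphic to a ball. Let
$$Y=\{x'=0,\ x''\ne0\}\cup\{\infty\},\qquad \Delta_j=\{x''=0,\ \|x'\|\ge2^{-j}\}\cup\{\infty\},$$
and let $A_j$ be the boundary curve of the disk $\Delta_j$. A curve from $\xi$ stays in the cone $\{\|x'\|>2\|x''\|\}$ until it leaves $Q$. So Definition~\ref{linked}(1) holds, and for small $c$ the ball $K$ misses $Y\cup\Delta_j$.

Suppose that $f(A_j)\subset B_1$ and $f(Y)\subset B_2$ for disjoint closed balls $B_1,B_2$ of $\Sp^n$. The disk $Y_t=Y\setminus\{\|x\|<t\}$ meets $\Delta_j$ only at $\infty$, and does so transversally. As $n\ge4$, the spheres $\partial Y_t$ are connected, and their quasihyperbolic diameters stay bounded as $t\to0$. By Lemma~\ref{small}, for small $t$ we can cap off $f(Y_t)$ inside a ball which misses $f(\Delta_j)$ and is as small as we wish. The resulting $(n-2)$-cycle has intersection number $1$ with $f(\Delta_j)$, so it links $f(A_j)$. But it lies in a slight enlargement of $B_2$ which misses $B_1$. This is a contradiction.

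\medskip
\noindent\textbf{Case 2: $n=3$.}

\emph{The construction.} Let $Z=\{(0,0)\}\times[-1,1]$ and $H_i=\{x_i=0\}$. The planes $x_1=\pm x_2$ meet $Q$ in two \emph{walls}, which cut $Q$ into four wedges. Put
$$T=\{x:\ \tfrac12\le\max\{|x_1|,|x_2|\}\le1,\ 0\le x_3\le1\}.$$
The \emph{cells} $T_{j,m}=2^{-j}(T+me_3)$, where $j\ge0$ and $-2^j\le m<2^j$, tile $Q\setminus Z$. The walls cut $T$ into four convex pieces, each bisected by $H_1$ or $H_2$.

In each piece choose a \emph{tunnel}: a polyhedral solid cylinder in the interior of $T$, running from one wall to the other and meeting the walls only in its two end disks. The four tunnels are to be disjoint. We also arrange that the interior of each piece contains a closed box with one face in the bisecting plane, such that:
\begin{itemize}
\item the tunnel crosses the box once, from the interior of this face to the interior of the opposite face, and is tied in a trefoil knot inside the box;
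\item the tunnel meets the bisecting plane only in this face.
\end{itemize}
We call this open face a \emph{hole} and its boundary a \emph{rim}. Removing a slightly thicker open tube from the box leaves a trefoil exterior which contains the rim and misses the tunnel. Copy all these objects into every cell by the similarities defining the cells.

Let $E$ consist of the walls with the open end disks of all tunnels removed, the lateral surfaces of all tunnels, and the cube $[2,3]^3$. Then $E$ is compact and contains $Z$. The set $Q\setminus E$ has two components. One of them, $P$, consists of the two wedges $\{|x_1|>|x_2|\}$ with their tunnels removed, joined to each other through the tunnels of the other two wedges. The other, $P'$, is described in the same way with $x_1$ and $x_2$ exchanged. Both open into the exterior of $Q$, so $\Sp^3\setminus E$ is connected.

\emph{Stability.} Let $r_i=\dist(x_i,E)\to0$. At scale $\dist(x_i,Z)$, the set $E$ near $x_i$ is a rescaled part of one of finitely many polyhedra. So the stability of polyhedra applies if $\dist(x_i,Z)/r_i$ is unbounded. Otherwise take $\psi_i(x)=2^{j_i}x-m_ie_3$, with integers $j_i,m_i$ such that $2^{-j_i}\approx r_i$ and $\psi_i(x_i)$ is bounded. In a fixed ball there are only finitely many possibilities for $\psi_i(E)$, and a diagonal subsequence gives $E_\infty$. This set consists of two planes or half-planes, with tunnels in a dyadic pattern of cells of all sizes. Each component of its complement contains an infinite wedge with its tunnels removed, and hence arbitrarily large balls.

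\emph{The sets $Y$ and $A_j$.} Let $Y$ be $H_1\cup\{\infty\}$ with $Z$ and the holes removed. Then $Y\subset U$ and $Y\cap Q\subset P'$, so $\sigma_U(\xi,Y)>0$.

Fix a polygonal path in $T\cap P$ from $(-1,0,0)$ to $(1,0,0)$, and let the \emph{bridge} $b_{J,m}$ be its copy in $T_{J,m}$. It joins the points $2^{-J}(\pm1,0,m)$. For $m=2^J$, let $b_{J,m}$ join these points along three sides of a rectangle in $H_2$, passing over the tip of $Z$ at height $1+2^{-J}$. The bridges $b_{J,m}$ and $b_{J,m+1}$, with the two vertical segments between their ends, form a \emph{small loop of level $J$}. The same construction along $H_1$, with $P'$ in place of $P$ and a rectangular bridge at each tip of $Z$, gives a second family of small loops. All small loops lie in $U$, have uniformly bounded quasihyperbolic length, and leave each compact subset of $U$ as $J\to\infty$.

For $j\ge1$ consider the rectangle
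$$R=\{x\in H_2:\ |x_1|\le2^{-j},\ 2^{-j}\le x_3\le2\}.$$
Inside $Q\setminus Z$ its sides run along the boundaries of cells, and so they miss the tunnels. For $J\ge j$, let $\gamma_J$ be the closed curve obtained from $\partial R$ by replacing the part $|x_1|<2^{-J}$ of the bottom side with the bridge $b_{J,2^{J-j}}$. Let $A_j$ be the union of these bridges, for all $J\ge j$, and of the bottom side without its midpoint. Then $\sigma_U(\xi,\cdot)\approx2^{-j}$ on $A_j$, and the cycle $\gamma_j+\gamma_J$ is supported in $A_j$.

\emph{Linking.} Let $K$ and $f$ be as in Definition~\ref{linked}(2). For small $c$ we have $K\subset P\cap B(0,2^{-j})$, so $K$ misses all the chains and knot exteriors used below.

Let $Y_J=Y\setminus\{|x_2|<2^{-J},\ |x_3|<1+2^{-J}\}$. This is a compact surface in $U$, and $\partial Y_J$ is a finite sum of rims and of small loops of level $J$. The curve $\gamma_j$ meets $Y_J$ only at $(0,0,2)$, because its bridge lies in $P$, and the intersection is transversal. By \eqref{lk}, $\lk(f\gamma_j,f\partial Y_J)=1$. For large $J$ the small loops contribute nothing, by Lemma~\ref{small}. Hence there is a rim $\beta\subset Y$ with
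\begin{equation}\label{one}
\lk(f\gamma_j,f\beta)=1 .
\end{equation}

Fix $\beta$. For $J>j$, let $R_J$ be $R$ with the holes and the strip $\{|x_1|<2^{-J},\ x_3<1+2^{-J}\}$ removed. This compact surface lies in $U$ and misses $\beta$, so $\lk(f\partial R_J,f\beta)=0$. Now $\partial R_J$ is the sum of $\gamma_J$, finitely many rims in $H_2$, and small loops of level $J$. For large $J$ the small loops again contribute nothing. The rims contribute nothing by Lemma~\ref{knot}, applied to the images under $f$ of their trefoil exteriors and of that of $\beta$. Thus $\lk(f\gamma_J,f\beta)=0$.

Together with \eqref{one}, this shows that the cycle $f(\gamma_j+\gamma_J)$ in $f(A_j)$ links the cycle $f\beta$ in $f(Y)$. So these sets do not lie in disjoint balls. \qed

\subsection{The proof of Lemma \ref{john}}
Let $U$ be linked and write $\sigma=\sigma_U$. We form a connected sum of copies of $U$, attached closer and closer to $\xi$. Choose $x_i\in U$ with $x_i\to\xi$ in $\widehat U$, and put
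$$\delta_i=d_U(x_i),\quad K_i=\overline B(x_i,\delta_i/4),\quad S_i=\partial B(x_i,\delta_i/2),\quad U_i=U\setminus B(x_i,\delta_i/2).$$
For $i\ge1$ let $c_i=2^{-i}e_1$, $t_i=2^{-i}/100$ and $B_i=B(c_i,t_i)$. The M\"obius map
$$\mu_i(x)=c_i+\frac{t_i\delta_i}{2}\,\frac{x-x_i}{|x-x_i|^2}$$
takes $S_i$ to $\partial B_i$. It takes $\Sp^n\setminus U$ to a compact set $E_i$ with $c_i\in E_i\subset\overline B(c_i,t_i/2)$. Define
$$D_0=B(0,1)\setminus\{0\},\qquad D=D_0\setminus\bigcup_iE_i .$$
Then $D$ is a domain and $\mu_i(U\setminus K_i)\subset D$.

\emph{Step 1: $D$ is Gromov hyperbolic.} The spheres $\partial B_i$ cut $D$ into the pieces $D_0\setminus\bigcup B_i$ and $\mu_i(U_i)$. On the first piece $d_D\approx d_{D_0}$. On $\mu_i(U_i)$ we have $d_D=\dist(\cdot,E_i)$, and on $U_i$ we have $d_U\approx d_{U\setminus\{x_i\}}$. So $\mu_i$ changes quasihyperbolic lengths in $U_i$ by a bounded factor.

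In each of $D$, $D_0$ and $U$, a curve leaving a piece through a sphere can only return through the same sphere. By \eqref{loc}, the excursion can be replaced with an arc on the sphere whose quasihyperbolic length is at most a constant times as large. Hence the maps $\mu_i:(U_i,k_U)\to(D,k_D)$ are uniformly bi-Lipschitz, and $k_D\approx k_{D_0}$ on the first piece. The spheres and the removed balls have bounded quasihyperbolic diameters. So $(D,k_D)$ is quasi-isometric to the space obtained from $(D_0,k_{D_0})$ by attaching, for each $i$, a copy of $(U,k_U)$ with $x_i$ glued to $c_i$. This space is Gromov hyperbolic, since $U$ and the uniform domain $D_0$ are.

Suppose now that $f$ maps $D$ quasiconformally onto a John domain $G$. Then $G$ is Gromov hyperbolic, and its geodesics are $b$-cone arcs for some $b$, by Theorem~\ref{C}(5). Put $f_i=f\circ\mu_i$ and $h_i=d_G\circ f_i$, and fix $u_i\in S_i$. The maps $f_i:(U_i,k_U)\to(G,k_G)$ are quasi-isometric embeddings with common constants. All constants below are independent of $i$.

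\emph{Step 2: $\diam f_i(U_i)\lesssim h_i(u_i)$ for all $i$, with at most one exception.} The set $f_i(S_i)$ has diameter $\lesssim h_i(u_i)$, and $d_G\approx h_i(u_i)$ on it. Suppose that for two indices $\nu=i,l$ there are points $z_\nu\in f_\nu(U_\nu)$ with $\dist(z_\nu,f_\nu(S_\nu))>Mh_\nu(u_\nu)$. We may assume that $h_i(u_i)\le h_l(u_l)$. A cone arc from $z_i$ to $z_l$ meets $f_i(S_i)$ at a point $w$ and later meets $f_l(S_l)$. Both subarcs determined by $w$ have length $\gtrsim Md_G(w)$, which is impossible for large $M$. From now on $i$ is large and not exceptional.

\emph{Step 3.} For $x\in U_i$, let $\alpha_x$ be the part of a $k_U$-geodesic $[x,x_i]$ up to its first point on $S_i$. We claim that
\begin{equation}\label{carrot}
|f_i(x)-f_i(v)|+h_i(x)\lesssim h_i(v)\qquad\text{for }v\in\alpha_x .
\end{equation}
Let $\gamma$ be a $k_G$-geodesic from $f_i(x)$ to $f_i(u_i)$. Its excursions from $f_i(U_i)$ begin and end on $f_i(S_i)$, so they have bounded quasihyperbolic length. By Step 2, $d_G\lesssim h_i(u_i)$ on $\gamma$, and the cone condition at the midpoint gives $\ell(\gamma)\lesssim h_i(u_i)$. On the second half of $\gamma$ the cone condition gives $h_i(u_i)\le(1+b)d_G$. Consequently $|f_i(x)-w|\lesssim d_G(w)$, and so also $h_i(x)\lesssim d_G(w)$, for every $w\in\gamma$. The quasigeodesic $f_i(\alpha_x)$ lies within bounded $k_G$-distance of $\gamma$, and \eqref{carrot} follows.

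\emph{Step 4: the contradiction.} Note that $d_U\lesssim\delta_i\le\sigma(\xi,x_i)$ on $[x,x_i]\setminus\alpha_x$. Fix $y_0\in Y$, independent of $i$, and put $H=h_i(y_0)$. For $y\in Y$, the cone arc $[y,x_i]$ has length $\gtrsim1$. Its midpoint therefore lies in $\alpha_y$ and in a fixed compact subset of $U$. By \eqref{carrot},
$$f_i(Y)\subset\overline B(f_i(y_0),C_1H)$$
for some constant $C_1$.

Let $C_2$ be a large constant, and consider any $j$ with
\begin{equation}\label{range}
C_2\,\sigma(\xi,x_i)\le2^{-j}\le1/C_2 .
\end{equation}
By Definition~\ref{linked}(2) with $K=K_i$, there is $x\in A_j$ with $|f_i(x)-f_i(y_0)|<2C_1H$. In particular $h_i(x)\lesssim H$. Let $v_1\in[x,x_i]$ be at arclength $c'2^{-j}$ from $x$, where $c'$ is a small constant. Then $\sigma(\xi,\cdot)\approx2^{-j}$ on $[x,v_1]$. Let $v_2\in[y_0,x_i]$ be at arclength $2^{-j}$ from $x_i$. The cone condition gives $d_U(v_1),d_U(v_2)\gtrsim2^{-j}$, so $v_1\in\alpha_x$ and $v_2\in\alpha_{y_0}$. Also $\sigma(v_1,v_2)\lesssim2^{-j}$, so $k_U(v_1,v_2)\lesssim1$ by Theorem~\ref{C}(2). By \eqref{carrot},
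$$h_i(v_1)\approx h_i(v_2)\gtrsim H.$$
Hence some $w_j\in[x,v_1]$ has $h_i(w_j)\approx H$. Using \eqref{carrot} again, we get $|f_i(w_j)-f_i(y_0)|\lesssim H$.

Since $d_U\le\sigma(\xi,\cdot)$, the function $\log\sigma(\xi,\cdot)$ is $1$-Lipschitz for $k_U$. Thus $k_U(w_j,w_{j'})\ge|j-j'|\log2-C$. When $|j-j'|$ exceeds a suitable constant, it follows that $k_G(f_i(w_j),f_i(w_{j'}))\ge1$, and so $|f_i(w_j)-f_i(w_{j'})|\gtrsim H$. All these points lie in a ball of radius $\lesssim H$. The number of $j$ satisfying \eqref{range} is therefore bounded independently of $i$. This is false, because $x_i\to\xi$. \qed

\section{The proof of Theorem \ref{t2}}\label{s4}

Write $d=d_D$, $k=k_D$ and $\Omega=D^{[N]}$, at first for any $N>n$. For $w=(x,y)$ put $u(w)=d(x)-|y|$, where $d=0$ outside $D$. Then $\Omega=\{u>0\}$ and $u$ is $\sqrt2$-Lipschitz, so $u/\sqrt2\le d_\Omega\le u$ in $\Omega$. Hence the inclusion $x\mapsto(x,0)$ and the projection $(x,y)\mapsto x$ are Lipschitz for the quasihyperbolic metrics, and the inclusion is a bi-Lipschitz embedding. If $\Omega$ is quasiconformally equivalent to a uniform domain, then $\Omega$ is Gromov hyperbolic, and so is $D$.

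For the rest of this section, $D$ is Gromov hyperbolic and $N\ge2n+1$. The converse rests on the following lemma.

\begin{lem}\label{frame}
There are smooth maps $F:D\to\R^N$, $\Lambda:D\to\operatorname{Hom}(\R^{N-n},\R^N)$ and $\omega:D\to(0,\infty)$ such that $F$ and $s:=\omega d$ are bounded and:
\begin{enumerate}
\item $|DF(x)v|\approx\omega(x)|v|$ and $|\Lambda(x)y|\approx\omega(x)|y|$, and the ranges of $DF(x)$ and $\Lambda(x)$ are orthogonal;
\item $|D^2F|+|D\Lambda|+|\nabla\omega|\lesssim\omega/d$;
\item if $k(x,x')\ge c>0$, then $|F(x)-F(x')|\gtrsim s(x)+s(x')$, with a constant depending on $c$;
\item $k(x,x')\lesssim1+\log\big(1+|F(x)-F(x')|/\min\{s(x),s(x')\}\big)$.
\end{enumerate}
\end{lem}

We first deduce the theorem. For small $\eta>0$, define $\Phi:\Omega\to\R^N$ by
$$\Phi(x,y)=F(x)+\eta\Lambda(x)y .$$
Let $w=(x,y)$ and $w'=(x',y')$ lie in $\Omega$, and let $0<c_0\le1/2$. If $|x-x'|\le c_0d(x)$, then by (2),
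$$\Phi(w')-\Phi(w)=DF(x)(x'-x)+\eta\Lambda(x)(y'-y)+O\big((c_0+\eta)\omega(x)|x-x'|\big).$$
Fix $c_0$ small, and then $\eta$ small depending on $c_0$. By (1) and (3),
\begin{equation}\label{Phi}
|\Phi(w)-\Phi(w')|\approx
\begin{cases}\omega(x)|w-w'|&\text{if }|x-x'|\le c_0d(x),\\ |F(x)-F(x')|&\text{otherwise.}\end{cases}
\end{equation}
So $\Phi$ is a quasiconformal homeomorphism onto a bounded domain $G$. Moreover,
$$d_G(\Phi(w))\approx\omega(x)u(w)\le s(x).$$
The lower bound for $d_G$ follows by applying \eqref{Phi} on the sphere $\partial B(w,c_0u(w)/2)$. The upper bound follows by applying it on a segment of length $u(w)$ from $w$ to $\partial\Omega$ in the fibre over $x$. It follows that $k_G(\Phi(w),\Phi(w'))\lesssim k_\Omega(w,w')$. By Theorem~\ref{C}(1), it remains to prove that
\begin{equation}\label{goal}
k_\Omega(w,w')\lesssim1+j_G(\Phi(w),\Phi(w')).
\end{equation}

For $0\le t\le1$ put $w_t=(x,(1-t)y)$, and define $w'_t$ likewise. Then
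$$u(w_t)\ge t\,d(x),\qquad k_\Omega(w,w_t)\lesssim\log\big(1+t\,d(x)/u(w)\big).$$
In the first case of \eqref{Phi}, take $t=\min\{1,2|w-w'|/d(x)\}$. Then $|w_t-w'_t|\le t\,d(x)/2$, so $k_\Omega(w_t,w'_t)\lesssim1$, and \eqref{goal} follows. In the second case take $t=1$, which gives
$$k_\Omega(w,w')\lesssim\log\Big(1+\frac{s(x)}{d_G(\Phi(w))}\Big)+k(x,x')+\log\Big(1+\frac{s(x')}{d_G(\Phi(w'))}\Big).$$
Now \eqref{goal} follows from (3) and (4). So Theorem~\ref{t2} is reduced to Lemma~\ref{frame}, for which we need two further lemmas.

\subsection{The conformal dimension of the uniformized space}
Fix $o\in D$, let $(x|y)$ be the Gromov product at $o$, and put $\rho(x)=e^{-\epsilon k(o,x)}$. Let $d_\epsilon$ be the length metric on $D$ with element $\rho\,|dx|/d$, and let $X$ be its completion. Then $X$ is bounded and connected, and $\rho$ is $\epsilon$-Lipschitz for $d_\epsilon$. By \cite[Lemma 4.10]{BHK} we can fix $\epsilon>0$ so small that
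\begin{equation}\label{vis}
\begin{split}
d_\epsilon(x,y)&\approx e^{-\epsilon(x|y)}\min\{1,k(x,y)\}\\
&=\sqrt{\rho(x)\rho(y)}\,e^{\epsilon k(x,y)/2}\min\{1,k(x,y)\}
\end{split}
\end{equation}
for $x,y\in D$.

\begin{lem}\label{cdim}
The space $X$ is compact. For each $p>n$ it is quasisymmetrically equivalent to a metric space of Assouad dimension less than $p$.
\end{lem}

\begin{proof}
For $x\in X$ and $0<r\le1$, choose $z(x,r)\in D$ with $\rho(z(x,r))\ge r$ and $d_\epsilon(x,z(x,r))\lesssim r$. Such a point is found by starting near $x$ and moving along a geodesic towards $o$. By \eqref{vis} and \eqref{loc}, if $\rho(z),\rho(z')\gtrsim r$ and $d_\epsilon(z,z')\lesssim r$, then
\begin{equation}\label{same}
k(z,z')\lesssim1\qquad\text{and}\qquad\frac{d_\epsilon(z,z')}{\rho(z)}\approx k(z,z')\approx\frac{|z-z'|}{d(z)} .
\end{equation}

Let $\{x_i\}$ be an $r/2$-separated set in a ball of radius $r\le\diam X$. For a small constant $c$, the points $z(x_i,cr)$ have mutual $d_\epsilon$-distances $\approx r$. By \eqref{same}, their mutual Euclidean distances are all comparable, so their number is bounded. Thus $X$ is doubling, and hence compact. We verify the hypothesis of Theorem~\ref{B} for a fixed $\lambda$ and every $p>n$.

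\emph{Step 1: there is $0<c_1\le1/(2\lambda)$ such that $\Mod_n\Gamma_r(x,R)\lesssim1$ whenever $r\le c_1R$ and $R\le1$.} For $v\in V_r$ put
$$z=z(x,R),\quad a=\frac{R\,d(z)}{\rho(z)},\qquad z_v=z(v,r),\quad a_v=\frac{r\,d(z_v)}{\rho(z_v)} .$$
Note that $a\le d(z)$ and $a_v\le d(z_v)$. Take a chain in $\Gamma_r(x,R)$. We may assume that it has no repetitions and stays within distance $3R$ of $x$. Join the consecutive points $z_v$ by quasihyperbolic geodesics. By \eqref{same}, the arc starting at $z_v$ has Euclidean length $\lesssim a_v$, and $d\approx d(z_v)$ on it. For small $c_1$, the endpoints $y,y'$ of the resulting curve $\gamma$ satisfy $d_\epsilon(y,y')\approx R$.

Let $w$ be a point of $[y,y']$ nearest to $o$. By hyperbolicity, $|k(o,w)-(y|y')|\lesssim1$, so $\rho(w)\min\{1,k(y,y')\}\approx R$. Since $(y|w)\ge(y|y')$, we also have $d_\epsilon(y,w)\lesssim R$. Hence \eqref{same} applies to $w$ and $z$ at scale $R$, and gives
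$$|w-z|\lesssim a\approx d(w)\min\{1,k(y,y')\}\lesssim\ell([y,y']).$$
By Theorem~\ref{C}(4), $\ell(\gamma)\gtrsim a$. Furthermore, $\gamma$ meets a Euclidean ball $B(z,Ca)$. This follows from Theorem~\ref{C}(4) if $k(y,y')\ge1$, and from $|y-w|\lesssim a$ otherwise. So the part of $\gamma$ in $B(z,2Ca)$ has length $\gtrsim a$.

If the arc starting at $z_v$ meets $B(z,2Ca)$, then $d(z_v)\lesssim d(z)$. Since $\rho$ is Lipschitz, we also have $\rho(z)\lesssim\rho(z_v)+R\lesssim(R/r)\rho(z_v)$. Hence $a_v\lesssim a$, and $v$ belongs to
$$W=\{v\in V_r:\ a_v+|z_v-z|\le C'a\}$$
for a suitable constant $C'$. So a constant multiple of the function equal to $a_v/a$ on $W$, and to $0$ elsewhere, is admissible. The Euclidean ball $B(z_v,a_v/2)$ lies within $d_\epsilon$-distance $\lesssim r$ of $v$. As $X$ is doubling, these balls have bounded overlap. Comparing volumes gives $\sum_{v\in W}a_v^n\lesssim a^n$, as required.

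\emph{Step 2.} Let $p>n$ and $0<\tau<1$, and suppose that $r\le c_18^{-m}R$ with $m\ge1$. Take an admissible $g\le1$ for $\Gamma_r(x,R)$ with $\sum g^n\lesssim1$. The set $\{g>\tau\}$ has $\lesssim\tau^{-n}$ points, and the chains avoiding it have $p$-modulus $\lesssim\tau^{p-n}$.

Put $R_i=8^{-i}R$. A chain of $\Gamma_r(x,R)$ through a given vertex $v$ contains, for $1\le i\le m$ and up to orientation, a chain of $\Gamma_r(v,R_i)$ lying in $B(v,3R_i)\setminus B(v,R_i/2)$. These annuli are disjoint. Take the functions from Step 1, truncate them at $1$, restrict them to the annuli and average them. This shows that the chains through $v$ have $p$-modulus $\lesssim m^{1-p}$. Therefore
$$\Mod_p\Gamma_r(x,R)\lesssim\tau^{p-n}+\tau^{-n}m^{1-p}.$$
The right side is small if we choose first $\tau$ small and then $m$ large.
\end{proof}

\subsection{An embedding lemma}
As in \cite{As}, the embedding below is a sum of bump functions over all scales. Random choices were used to reduce the target dimension in Assouad's theorem by Naor and Neiman \cite{NN}. Here we minimize an energy at each scale, and obtain local bounds by the hole-filling device of Widman \cite{Wi}.

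\begin{lem}\label{emb}
Let $(X,\theta_0)$ be a compact metric space, let $0<\alpha<1$, and put $\theta=\theta_0^\alpha$. If $N>2\dim_A(X,\theta)$, then $(X,\theta)$ has a bi-Lipschitz embedding in $\R^N$.
\end{lem}

\begin{proof}
All distances refer to $\theta$, and we may assume that $\diam X<1$. Choose $p>\dim_A(X,\theta)$, $\kappa>0$ and $q$ with $2p+\kappa<q<N$. Let $\mu\le1/2$ be a small positive number. Implicit constants will not depend on $\mu$.

Put $r_j=\mu^j$, and let $V_j$ be a maximal $r_j$-separated set. For $v\in V_j$, let $\varphi_{j,v}$ be the function $2-(\theta(\cdot,v)/r_j)^{1/\alpha}$ truncated to take values in $[0,1]$. It equals $1$ on $B(v,r_j)$, vanishes outside $B(v,2r_j)$, and satisfies $|\varphi_{j,v}(x)-\varphi_{j,v}(y)|\le(\theta(x,y)/r_j)^{1/\alpha}$. For vectors $\zeta_{j,v}$ in the closed unit ball of $\R^N$, define
$$f_0=0,\qquad f_j=f_{j-1}+r_j\sum_{v\in V_j}\varphi_{j,v}\,\zeta_{j,v},\qquad f=\lim_{j\to\infty}f_j .$$
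At each level the supports have bounded overlap. Summing geometric series, we find $L$, independent of $\mu$ and of the vectors, such that
\begin{equation}\label{lip}
|f_j(x)-f_j(y)|\le L\theta(x,y),\qquad|f-f_j|\le Lr_{j+1}.
\end{equation}
For $x,y\in V_{j+1}$ put
\begin{gather*}
u_j(x,y)=\Big(1+\frac{\theta(x,y)}{r_{j+1}}\Big)^{\kappa}\Big(1+\frac{|f_j(x)-f_j(y)|}{r_{j+1}}\Big)^{-q},\\
\mathcal E_j(x)=\sum_{y\in V_{j+1},\ \theta(x,y)\ge3r_j}u_j(x,y).
\end{gather*}
We shall choose the vectors inductively so that
\begin{equation}\label{energy}
\mathcal E_j(x)\le M:=\mu^{-p-\kappa}\qquad\text{for all }x\in V_{j+1}.
\end{equation}
For $j=0$ the sums are empty. Assume \eqref{energy} for $j-1$. Adding the $\lesssim\mu^{-p}$ omitted terms, we obtain
\begin{equation}\label{full}
\sum_{y'\in V_j}u_{j-1}(x',y')\lesssim M\qquad\text{for }x'\in V_j .
\end{equation}

If $\zeta$ is uniformly distributed in the unit ball, then for $a\in\R^N$, $t\in\R$ and $|\zeta_0|\le1$,
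\begin{equation}\label{avg}
\mathbb E(1+|a+t\zeta|)^{-q}\lesssim(1+|a|+|t|)^{-q}\le(1+|a+t\zeta_0|)^{-q}.
\end{equation}
The first inequality holds pointwise if $1+|a|\ge2|t|$, and follows from $q<N$ otherwise.

Give each $x\in V_{j+1}$ a parent $x'\in V_j$ with $\theta(x,x')<r_j$. If $\theta(x,y)\ge3r_j$, then $f_j(x)-f_j(y)=a+r_j\zeta_{j,x'}$, where $a$ does not depend on $\zeta_{j,x'}$ and differs from $f_{j-1}(x')-f_{j-1}(y')$ by $\lesssim r_j$. By \eqref{avg}, the mean of $u_j(x,y)$ over $\zeta_{j,x'}$ is $\lesssim\mu^{q-\kappa}u_{j-1}(x',y')$. Each parent has $\lesssim\mu^{-p}$ children. So by \eqref{full}, whatever the other vectors of level $j$ are,
\begin{equation}\label{mean}
\mathbb E_{\zeta_{j,x'}}\mathcal E_j(x)\lesssim\mu^{q-\kappa-p}M .
\end{equation}

Now choose the vectors of level $j$ to minimize $\sum_x\mathcal E_j(x)$. Fix $x_0\in V_{j+1}$. For $t\ge1$, let $S(t)$ be the sum of $\mathcal E_j(x)$ over $x\in V_{j+1}\cap B(x_0,tr_j)$. Replace the vectors $\zeta_{j,v}$ with $v\in B(x_0,(t+1)r_j)$ by independent uniform random vectors. The unordered pairs $\{x,y\}$ in the energy fall into three classes.
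\begin{itemize}
\item Pairs with a point in $B(x_0,tr_j)$. Their old total is at least $S(t)/2$. By \eqref{mean}, their expected new total is $\lesssim t^p\mu^{q-\kappa-2p}M$.
\item The other pairs with a point in $B(x_0,(t+3)r_j)$. Each of these terms depends on boundedly many vectors, so by \eqref{avg} its expectation is at most a constant times its old value. Their expected new total is thus $\lesssim S(t+3)-S(t)$.
\item The remaining pairs, whose terms do not change.
\end{itemize}
By minimality, there is a constant $C$ with
$$S(t)\le C\big(S(t+3)-S(t)\big)+Ct^p\mu^{q-\kappa-2p}M.$$
Hence $S(t)\le\frac C{C+1}S(t+3)+t^p\mu^{q-\kappa-2p}M$. As $S$ is bounded, iteration gives $\mathcal E_j(x_0)\le S(1)\lesssim\mu^{q-\kappa-2p}M$. This proves \eqref{energy} once $\mu$ is fixed small enough.

By \eqref{energy} there is $T\ge3$ such that $|f_j(x)-f_j(y)|\ge5Lr_{j+1}$ whenever $x,y\in V_{j+1}$ and $\theta(x,y)\ge Tr_j$. Given distinct $x,y\in X$, take the least $j$ with $\theta(x,y)\ge(T+1)r_j$, and approximate $x$ and $y$ by points of $V_{j+1}$. By \eqref{lip},
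$$L\theta(x,y)\ge|f(x)-f(y)|\ge Lr_{j+1}\ge\frac{L\mu^2}{T+1}\,\theta(x,y).\qedhere$$
\end{proof}

\subsection{The proof of Lemma \ref{frame}}
Apply Lemma~\ref{cdim} with $p=n+\frac12$, and then Lemma~\ref{emb} with $\alpha$ close to $1$. This gives a quasisymmetric embedding $f:(X,d_\epsilon)\to\R^N$. As $X$ is connected, $f$ and its inverse are power quasisymmetric \cite[Chapter 11]{Hbook}.

Put $s_0(x)=\diam f(B(x,d(x)/2))$, where the ball is Euclidean. If $|x^*-x|=d(x)/2$, then $d_\epsilon(x,x^*)\approx\rho(x)$ and $|f(x)-f(x^*)|\approx s_0(x)$. Let $t=k(x,x')$. By \eqref{vis},
$$\min\{1,t\}\lesssim d_\epsilon(x,x')/\rho(x)\lesssim e^{\epsilon t}\min\{1,t\},$$
and the middle term is $\gtrsim e^{\epsilon t/2}$ if $t\ge1$ and $\rho(x)\le\rho(x')$. Quasisymmetry for the triple $x,x',x^*$ now shows that $f$ and $s_0$ satisfy (3) and (4). It also shows that, for some $\beta>0$,
$$|f(x)-f(x')|\lesssim k(x,x')^\beta s_0(x)\quad\text{and}\quad s_0(x')\approx s_0(x)\qquad\text{if }k(x,x')\lesssim1.$$

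\emph{Step 1: smoothing.} Using partitions of unity on Whitney-type covers, choose a smooth $\omega\approx s_0/d$ with $|\nabla\omega|\lesssim\omega/d$; then $s=\omega d\approx s_0$. In the same way, with a sufficiently fine cover, we get a smooth $F_1$ with
$$|F_1-f|\le\tau s,\qquad|D^mF_1|\lesssim s/d^m\quad(m=1,2,3).$$
Here $\tau$ is fixed so small that every map $F$ with $|F-f|\le2\tau s$ satisfies
\begin{equation}\label{far}
|F(x)-F(x')|\approx|f(x)-f(x')|\qquad\text{if }k(x,x')\ge1/100 .
\end{equation}

\emph{Step 2: general position.} Let $B$ be the closed unit ball of $\R^n$, and let $\iota:\R^n\to\R^N$ be the standard inclusion. For $g\in C^1(B,\R^N)$, let $c(g)$ be the largest $c\ge0$ such that
$$|g(x)-g(y)|\ge c|x-y|,\qquad|(1-t)Dg(x)v+t\,\iota v|\ge c|v|$$
for all $x,y\in B$, $v\in\R^n$ and $t\in[0,1]$. Clearly $c(g+h)\ge c(g)-\|Dh\|_\infty$.

If $g\in C^2$, then $c(g+L)>0$ for almost every linear map $L$. Indeed, by compactness it suffices that $L$ solve none of the equations
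$$L(x-y)=g(y)-g(x)\quad(x\ne y),\qquad Lv=-Dg(x)v-a\,\iota v\quad(|v|=1,\ a\ge0).$$
Each of these two families is a $C^1$ family of affine subspaces of codimension $N$ with $2n<N$ parameters, so its union is a null set. By the Arzel\`a--Ascoli theorem, the statement is uniform: given $C,\tau'>0$, there is $c>0$ such that every $g$ with $\|g\|_{C^3}\le C$ admits an $L$ with $|L|\le\tau'$ and $c(g+L)\ge c$.

Let $\{x_i\}$ be a maximal $\frac1{100}$-separated set in $(D,k)$, and put $d_i=d(x_i)/10$. The balls $x_i+2d_iB$ split into finitely many families, each consisting of disjoint balls. To a map $F$ associate the maps
$$g_i(z)=\frac{F(x_i+d_iz)-F(x_i)}{s(x_i)},\qquad z\in B.$$
Fix a smooth function $\chi$ which equals $1$ on $B$ and is supported in $2B$. Start with $F=F_1$ and treat the families one after another. For each $i$ in the current family, add $s(x_i)\chi(z)L_iz$ to $F(x_i+d_iz)$, with $L_i$ given by the uniform statement above. At each stage take $\tau'$ so small that the bounds for $c(g_i)$ from earlier stages are at most halved, and that the total change in $F$ remains at most $\tau s$.

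After finitely many stages we have a smooth map $F$ with $|F-f|\le2\tau s$, the same derivative bounds as $F_1$, and $\inf_ic(g_i)>0$. Two points with $k(x,x')\le1/100$ lie in a common ball $x_i+d_iB$, and then $|F(x)-F(x')|\approx\omega(x)|x-x'|$. Together with \eqref{far}, this proves all the assertions about $F$.

\emph{Step 3: the normal frame.} Since $c(g_i)\gtrsim1$, the linear maps
$$(1-t)\,DF(x)/\omega(x)+t\,\iota,\qquad x\in D,\ 0\le t\le1,$$
are uniformly bounded and uniformly injective. Let $\Pi_t(x)$ be the orthogonal projection onto the orthogonal complement of the range. Then $|\partial_t\Pi_t|\lesssim1$ and $|D_x\Pi_t|\lesssim1/d$. Choose $m$ such that $|\Pi_t-\Pi_{t'}|\le1/2$ for $|t-t'|\le1/m$. For $y\in\R^{N-n}=(\iota\R^n)^\perp$ define
$$\Lambda(x)y=\omega(x)\,\Pi_0(x)\Pi_{1/m}(x)\cdots\Pi_{(m-1)/m}(x)\,y .$$
Each projection in this product reduces the norm by a factor of at most $2$, and the result is orthogonal to the range of $DF(x)$. So (1) and (2) hold. This proves Lemma~\ref{frame}, and with it Theorem~\ref{t2}. \qed

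\section{The proof of Theorem \ref{t3}}\label{s5}

Put $m=n-2$, and let $K$ be the $m$-skeleton of the $(2m+2)$-simplex.

\begin{Thm}[{van Kampen--Flores; see \cite[Theorem 5.1.1]{Ma}}]\label{D}
The complex $K$ has no topological embedding in $\R^{2m}$, and hence none in $\Sp^{2m}$.
\end{Thm}

We shall construct a bounded inner uniform domain $U\subset\R^n$ such that $\widehat U\setminus U$ contains a copy of $K$. This suffices. By Theorem~\ref{C}(2) and (3), a quasi-isometric embedding of $U$ into a uniform domain of $\R^N$ induces an embedding of $\widehat U\setminus U$ in $\Sp^N$, and Theorem~\ref{D} then forces $N>2n-4$.

Place the vertices of $K$ in general position in $\R^n$, and extend affinely over the simplices to get $\varphi:K\to\R^n$. The set of points with more than one preimage has dimension at most $2m-n=m-2$. Triangulate a cube containing $\varphi(K)$ in its interior so that the image of each simplex of $K$ is a subcomplex. Let $K'$ be the induced subdivision of $K$. Call a simplex of this triangulation \emph{large} if it lies in $\varphi(K)$ and has dimension $m$ or $m-1$. Every large simplex has exactly one lift to $K'$.

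Let $O$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the large simplices. Each such star contains the relative interior of its simplex. Two stars meet exactly when one simplex is a face of the other. Put $U=O\setminus\varphi(K)$.

Any two $m$-simplices of $K$ are joined by a sequence of $m$-simplices in which consecutive ones share an $(m-1)$-face: exchange one vertex at a time. If both contain a point $p$, all these simplices and faces can be chosen to contain $p$. Both properties pass to the subdivision $K'$. In particular $O$ is connected. Since $\varphi(K)$ is a polyhedron of codimension two, $U$ is a domain, $\sigma_U=\sigma_O$ on $U$, and $\widehat U=\widehat O$. The boundary of $U$ is a polyhedron, so $U$ is inner uniform by Lemma~\ref{crit}.

On the interior of an $m$-simplex of $K'$, the map $\varphi$ is Lipschitz into $(O,\sigma_O)$. So it extends to a continuous map of the closed simplex into $\widehat O$. Two such extensions agree on a common $(m-1)$-face, because the interior of that face is mapped into $O$. By the preceding paragraph they agree at every common point. We obtain a continuous map $\widehat\varphi:K\to\widehat U\setminus U$.

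Suppose that $p\ne p'$ and $\widehat\varphi(p)=\widehat\varphi(p')$. Then $z=\varphi(p)=\varphi(p')$ lies in a simplex of dimension at most $m-2$. Hence a small neighbourhood of $z$ meets only the stars of those large simplices that contain $z$. Let $\Delta\ni p$ and $\Delta'\ni p'$ be $m$-simplices of $K'$. Since $\widehat\varphi(p)=\widehat\varphi(p')$, a curve in $O$ joins the interiors of $\varphi(\Delta)$ and $\varphi(\Delta')$ within this neighbourhood. It yields a sequence of large simplices containing $z$, from $\varphi(\Delta)$ to $\varphi(\Delta')$, in which consecutive ones are incident. Their unique lifts are also incident, and each lift contains exactly one preimage of $z$. This preimage is therefore constant along the sequence, so $p=p'$, a contradiction. Thus $\widehat\varphi$ is an embedding. \qed

\end{document}
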